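\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
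\newcommand{\cV}{\mathcal{V}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\rD}{\mathrm{D}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rM}{\mathrm{M}}
\newcommand{\rU}{\mathrm{U}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bp}{\mathbf{p}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Fdim}{Fdim}
\DeclareMathOperator{\rk}{rk}
\newcommand{\Ob}{\mathrm{Ob}}
\newcommand{\RG}{\mathrm{R}\Gamma}

\begin{document}

\title[Symmetric products and moduli of bundles of different ranks]{Derived categories of symmetric products and moduli spaces of vector bundles of different ranks on a curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a curve of genus $g \ge 2$. Consider the product of the $n$-th symmetric product of $X$ with a fine moduli space of stable bundles of rank $a$ and varying determinant. We prove that its derived category embeds into that of the moduli space of rank $r$ stable bundles with fixed determinant of coprime degree whenever $r > \frac{13}{6}a + \lceil n/(g-1) \rceil$. Lee and Moon proved this for $a = 0$ and $r > 2n$. The new components can have dimension a fixed positive proportion of the dimension of the moduli space. For $n = 0$ and $a = 1, 2$ we determine exactly the ranks $r$ for which an embedding exists.
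\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Fix a smooth projective complex curve $X$ of genus $g \ge 2$, an integer $r \ge 2$, and a line bundle $L$ whose degree $d$ is prime to $r$. The stable bundles of rank $r$ and determinant $L$ form a smooth Fano variety $\rM_{X}(r, L)$ of dimension $(r^{2}-1)(g-1)$ \cite{Ram73}. For coprime integers $a \ge 1$ and $e$, let $\rU_{X}(a, e)$ be the moduli space of all stable bundles of rank $a$ and degree $e$. It is smooth and projective of dimension $a^{2}(g-1)+1$, and $\rU_{X}(1, e) \cong \Jac(X)$. We let $\rU_{X}(0, e)$ be a point, and write $X_{n} = X^{n}/S_{n}$.

\subsection{Derived category of the moduli space of vector bundles}

The category $\rD^{b}(X)$ embeds into $\rD^{b}(\rM_{X}(r, L))$ by the work of Narasimhan, Fonarev--Kuznetsov, Belmans--Mukhopadhyay and Lee--Moon \cite{Nar17, FK18, BM19, LM23a}. In rank two, Tevelev--Torres and Tevelev decomposed $\rD^{b}(\rM_{X}(2, L))$ into the categories $\rD^{b}(X_{n})$ with $n \le g-1$ \cite{TT21, Tev23}; see also \cite{LN21, XY21}. For higher rank, Lee and Moon proved that $\rD^{b}(X_{n})$ embeds into $\rD^{b}(\rM_{X}(r, L))$ if $r > 2n$, and deduced that $\rD^{b}(\Jac(X))$ embeds if $r > 2g$ \cite[Theorems A and B]{LM23b}. Xu has announced semiorthogonal decompositions involving symmetric powers, obtained from the representation theory of loop groups and current groups \cite{Xu23}.

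The varieties embedded by Lee and Moon have dimension less than $r/2$, whereas $\dim \rM_{X}(r, L)$ is quadratic in $r$. We show that $X_{n}$ can be multiplied by a whole moduli space of bundles, of rank almost $r/2$. Set
\[
	\kappa := 2 + \frac{1}{(2g-1)(2g-2)} \le \frac{13}{6}.
\]

\begin{theoremletter}\label{thm:main}
Let $a, n \ge 0$, and let $e$ be prime to $a$ if $a \ge 1$. If
\[
	r > \kappa a + \left\lceil \frac{n}{g-1} \right\rceil,
\]
then there is a fully faithful functor $\rD^{b}(X_{n} \times \rU_{X}(a, e)) \to \rD^{b}(\rM_{X}(r, L))$.
\end{theoremletter}

The case $a = 0$ contains the theorem of Lee and Moon, with the range $n \le (r-1)(g-1)$ in place of $n < r/2$. The cases $a \le 1$ involve only symmetric products and the Jacobian. They belong to the circle of ideas of \cite{XY21, Xu23}, and we claim no priority for them. Our contribution is the case $a \ge 2$. Taking $n = 0$ and $a$ maximal gives an embedded variety whose dimension is asymptotic to $\kappa^{-2}\dim \rM_{X}(r, L)$ as $r \to \infty$, and $\kappa^{-2} > 1/5$.

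The closest earlier result for $a \ge 2$ is due to Krug \cite{Kru26}. He embeds $\rD^{b}(\rU_{X}(a, e))$ into the equivariant category $\rD^{b}_{S_{m}}(X^{m})$ for $m \ge a^{2}(g-1)+1$, by sending the point $[F]$ to $F^{\boxtimes m}$. For $n = 0$ our functor is, up to duals, the composition of his with the functor $\rD^{b}_{S_{m}}(X^{m}) \to \rD^{b}(\rM_{X}(r, L))$ given by the $m$-th box power of a Poincar\'e bundle. This second functor kills nonzero objects once $m > r$, because $\wedge^{m}\CC^{r} = 0$. In Theorem \ref{thm:main}, $m$ can be quadratic in $r$.

A fully faithful functor cannot lower dimension \cite{Ola21}, so $r > a$ is necessary. Thus the dependence on $a$ in Theorem \ref{thm:main} is optimal up to the constant $\kappa$. In many cases we reach $r = 2a$, and for $a \le 2$ we obtain the exact answer, for arbitrary functors.

\begin{theoremletter}\label{thm:sharp}
\begin{enumerate}
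\item Let $a \ge 2$, and assume that $a \le 2g-2$ or that $d = e = 1$. Then $\rD^{b}(\rU_{X}(a, e))$ embeds into $\rD^{b}(\rM_{X}(r, L))$ for every $r \ge 2a$.
\item $\rD^{b}(\Jac(X))$ embeds into $\rD^{b}(\rM_{X}(r, L))$ if and only if $r \ge 3$.
\item For odd $e$, $\rD^{b}(\rU_{X}(2, e))$ embeds into $\rD^{b}(\rM_{X}(r, L))$ if and only if $r \ge 4$.
\end{enumerate}
\end{theoremletter}

\subsection{Fano visitor problem}

A smooth projective variety $V$ is a \emph{Fano visitor} if $\rD^{b}(V)$ embeds into the derived category of a smooth Fano variety. The least dimension of such a Fano variety is denoted by $\Fdim V$. Bondal asked whether $\Fdim V$ is always finite; see \cite{KKLL17}. For the spaces $\rU_{X}(a, e)$ we obtain a bound which is linear in the dimension.

\begin{corollary}\label{cor:Fano}
For all $g \ge 2$ and all coprime $a \ge 1$ and $e$, we have $\Fdim \rU_{X}(a, e) < 9 \dim \rU_{X}(a, e)$.
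\end{corollary}

\subsection{Idea of proof}

Suppose for simplicity that $n = 0$. We arrange that $e/a > d/r$. Then the spaces $\Ext^{1}(F, E)$ form a vector bundle $W$ of some rank $w$ on $\rU_{X}(a, e) \times \rM_{X}(r, L)$. Our kernel is a shift of $\wedge^{m}W^{*}$, with $m = \dim \rU_{X}(a, e)$. To apply the Bondal--Orlov criterion, we must compute the cohomology of $\wedge^{m}W_{F}^{*} \otimes \wedge^{m}W_{F'}$.

As in \cite{LM23b, XY21}, we move the computation to the stack of all bundles by the quantization method of \cite{Tel00, HL15}. The obvious extension to the stack has weights as large as $m$, which is too large on some strata. We therefore first rewrite $\wedge^{m}W_{F'}$ as $\wedge^{w-m}W_{F'}^{*} \otimes \det W_{F'}$, and extend that instead.

The new extension is a weight space of the direct image of a line bundle on the derived stack of homomorphisms $F \oplus F' \to E$. We stratify this stack by the saturation $A \subset E$ of the image. The strata with $\rk A > a$ contribute nothing, for reasons of weight. Those with $\rk A < a$ contribute nothing, because a negative power of the theta bundle appears on the stack of quotients $E/A$. In the end only the locus where $F \cong A \cong F'$ survives, and it gives the Ext groups of a point. We do not need Teleman's Borel--Weil--Bott theorem \cite{Tel98}.

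\subsection{Some questions}

We do not determine the best constant in Theorem \ref{thm:main}.

\begin{question}
For $a \ge 3$, what is the least $r$ for which $\rD^{b}(\rU_{X}(a, e))$ embeds into $\rD^{b}(\rM_{X}(r, L))$? Does $r \ge 2a$ always suffice?
\end{question}

The orthogonal complements of our subcategories are not described here either. In particular, we do not prove the decompositions suggested by \cite{GL20}.

\begin{question}
For fixed $X$, can $\rD^{b}(X_{n})$ embed into $\rD^{b}(\rM_{X}(r, L))$ with $n$ quadratic in $r$?
\end{question}

\subsection{Structure of the paper}

Section \ref{sec:stacks} develops the tools for computing cohomology on the stacks of bundles and of homomorphisms. Section \ref{sec:kernel} constructs the kernel and states a numerical criterion for full faithfulness. The criterion is proved in Sections \ref{sec:quantization}--\ref{sec:simple}. Section \ref{sec:proofs} deduces the results above.

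\subsection*{Convention}

All functors are derived. We put $\gamma := g-1$, so that
\[
	\chi(A, B) = \rk A \deg B - \rk B \deg A - \gamma \rk A \rk B.
\]
The extreme Harder--Narasimhan slopes are denoted by $\mu_{\min}$ and $\mu_{\max}$. For families of sheaves on $X$, $\RHom$ is taken along $X$.

\section{Moduli stacks of bundles and of homomorphisms}\label{sec:stacks}

In this section and in Section \ref{ssec:symmetric}, the integers $r \ge 1$ and $d$ are arbitrary, and $\CC$ may be replaced by any algebraically closed field of characteristic zero.

\subsection{Tautological complexes}

Let $\cM = \cM_{X}(r, L)$ be the fiber over $[L]$ of the determinant map from the stack of bundles of rank $r$ and degree $d$ to the scheme $\Pic^{d}(X)$. It is smooth, and carries a universal bundle $\cE$. No isomorphism $\det E \cong L$ is fixed, so the scalars form a central $\GG_{m}$ in the automorphism groups. Whenever a stack has such a central $\GG_{m}$, complexes on it split according to \emph{weight}, and only the part of weight zero has cohomology.

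Let $\cM^{\ge c}$ be the open substack where $\mu_{\min} \ge c$. It is a quotient stack of finite type. On such stacks, classical or derived, cohomology commutes with filtered colimits and satisfies base change \cite{DG13}.

\begin{definition}
A perfect complex on $\cM$ has \emph{type $(k, l)$} if it lies in the thick subcategory generated by the direct images along $X^{k+l} \times \cM \to \cM$ of the objects $K \otimes (\cE^{\boxtimes k} \boxtimes (\cE^{*})^{\boxtimes l})$, with $K \in \rD^{b}(X^{k+l})$. For $C \in \rD^{b}(X)$ we set
\[
	V_{C} := \RHom(C, \cE), \qquad \lambda_{C} := \det V_{C}.
\]
\end{definition}

Types add under tensor product, and duality exchanges $k$ and $l$. The complexes $\Sym^{k}V_{C}$ and $\wedge^{k}V_{C}$ have type $(k, 0)$. At a point $A \oplus B$, the scalar automorphisms of $A$ act on a complex of type $(k, l)$ with weights in $[-l, k]$, and on $\lambda_{C}$ with weight $\chi(C, A)$. We call these \emph{$A$-weights}, and define $B$-weights likewise.

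\subsection{Contribution of unstable strata}

The next two lemmas adapt the argument of Teleman's quantization theorem \cite{Tel00}; see also \cite{TW09, HL15}. Recall that for a smooth closed substack of a smooth stack, with normal bundle $N$, the local cohomology of $\cO$ has an exhaustive increasing filtration with graded pieces
\begin{equation}\label{eqn:pole}
	\Sym^{i}N \otimes \det N[-\rk N], \qquad i \ge 0.
\end{equation}

\begin{lemma}\label{lem:extension}
Let $\cZ$ be a possibly derived quotient stack of finite type with two families $A$, $B$ of bundles on $X$. Suppose that a central $\GG_{m}$ acts with weight $0$ on $A$ and weight $1$ on $B$. Let $\cS \to \cZ$ be the stack of extensions $0 \to A \to E \to B \to 0$, and let $T$ be a perfect complex on $\cS$. Then $\RG(\cS, T)$ has a finite filtration with graded pieces
\[
	\RG\big(\cZ, T|_{A \oplus B} \otimes \Sym^{i}\RHom(A, B \otimes \omega_{X})\big), \qquad i \ge 0.
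\]
\end{lemma}

\begin{proof}
Represent $\RHom(B, A)$ by a complex of vector bundles $V^{0} \to V^{1}$. Then $\cS = [V^{1}/V^{0}]$, and the direct image of $T$ on $\cZ$ is the Chevalley--Eilenberg complex $\wedge^{\bullet}V^{0*} \otimes T|_{V^{1}}$. Filter it by exterior degree plus order of vanishing along the zero section of $V^{1}$. The graded pieces are $T|_{A \oplus B} \otimes \Sym^{i}(V^{1*} \to V^{0*})$, and $V^{1*} \to V^{0*}$ represents $\RHom(A, B \otimes \omega_{X})$ by Serre duality. Since $V^{0*}$ and $V^{1*}$ have weight one, the filtration is finite in weight zero.
\end{proof}

\begin{lemma}\label{lem:quantization}
Let $T$ be a perfect complex of weight zero on $\cM^{\ge c}$, and let $\cS$ be an unstable Harder--Narasimhan stratum. Choose one step $0 \ne A \ne E$ of the Harder--Narasimhan filtration, and put $B = E/A$. Suppose that for all $E \in \cS$ the $A$-weights of $T|_{A \oplus B}$ are less than $-\chi(A, B)$. Then the cohomology of $T$ with supports in $\cS$ vanishes.
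\end{lemma}

\begin{proof}
The stratum is smooth, and it is the stack of extensions over the stack of pairs $(A, B)$. At $A \oplus B$, its normal bundle $N$ has $B$-weights $0$ and $1$. The part of weight $1$ is $\Ext^{1}(A, B)$, of dimension $-\chi(A, B)$. The $B$-weights of $T$ are the negatives of its $A$-weights, so $T \otimes \Sym^{i}N \otimes \det N$ has positive $B$-weights. Now apply \eqref{eqn:pole} and Lemma \ref{lem:extension}.
\end{proof}

\begin{lemma}\label{lem:stable}
Let $P$ have type $(k, l)$, and let $0 \le \rk C < r$. Then
\[
	\RG(\cM, \lambda_{C} \otimes P) \cong \RG(\cM^{\ge c}, \lambda_{C} \otimes P) \qquad \text{for all } c \le c_{0},
\]
where $c_{0}$ depends only on $g, r, d, k, l, \rk C$ and $\deg C$.
\end{lemma}

\begin{proof}
We may assume that $\lambda_{C} \otimes P$ has weight zero. Take $c_{0} < \min(0, d/r)$. On a stratum outside $\cM^{\ge c_{0}}$, let $B$ be the last Harder--Narasimhan quotient. Then $\deg A > d - c_{0}$. The $A$-weights are at most $\chi(C, A) + k = \rk C \deg A + O(1)$, whereas $-\chi(A, B) = r \deg A + O(1)$. So for $c_{0} \ll 0$, Lemma \ref{lem:quantization} applies to all these strata. The inverse system $\RG(\cM^{\ge c}, \lambda_{C} \otimes P)$ is therefore constant for $c \le c_{0}$.
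\end{proof}

\subsection{Negative powers of the theta bundle}

The following vanishing is also accessible through loop groups; compare \cite[Remark 2]{XY21}. We use the Hecke correspondence.

\begin{lemma}\label{lem:Hecke}
If $P$ has type $(k, l)$ and $0 < \rk C < r$, then $\RG(\cM, \lambda_{C} \otimes P) = 0$.
\end{lemma}

\begin{proof}
Put $\widetilde{P} = K \otimes (\cE^{\boxtimes k} \boxtimes (\cE^{*})^{\boxtimes l})$. Finitely many sets $(X \setminus \{x\})^{k+l}$ cover $X^{k+l}$. By Mayer--Vietoris, it suffices to show that $\RG(O \times \cM, \lambda_{C} \otimes \widetilde{P}) = 0$ for every open $O \subset (X \setminus \{x\})^{k+l}$.

Consider the stack of inclusions $E' \subset E$ with $E \in \cM$ and $E/E' \cong \cO_{x}$. It is a $\PP^{r-1}$-bundle over $\cM$, so we may compute the cohomology after pulling back to it. It is also a $\PP^{r-1}$-bundle over $\cM_{X}(r, L(-x))$. Over $O$, the complex $\widetilde{P}$ depends only on $E'$. On the fiber over $E'$, the line $E/E' \subset E'(x)|_{x}$ is $\cO(-1)$, so $\lambda_{C}$ restricts to $\cO(-\rk C)$. This line bundle has no cohomology on $\PP^{r-1}$.
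\end{proof}

\subsection{The stack of homomorphisms}\label{ssec:hom}

Let $G$ be a semistable bundle such that $\rk G < r$ or $\mu(G) > d/r$, and let $c \le \mu(G)$. Let
\[
	\pi : \cY := \Spec \Sym V_{G}^{*} \longrightarrow \cM^{\ge c}
\]
be the derived stack of pairs $(E, G \to E)$. It has the following presentation. Choose an effective divisor $Z$ such that $G_{0} := G(-Z)$ has slope less than $c - 2\gamma$. Then $\Ext^{1}(G_{0}, E) = 0$ for every bundle $E$ with $\mu_{\min}(E) \ge c$. Put $\Ob_{E} := \Ext^{1}(G/G_{0}, E)$, which is exact in the bundle $E$. The total space $\cV$ of $\Hom(G_{0}, \cE)$ over $\cM^{\ge c}$ is smooth. The connecting homomorphism gives a section $\sigma$ of $\Ob_{\cE}$ on $\cV$, and $\cY$ is its derived zero locus. Thus $\cO_{\cY}$ is the Koszul algebra $\cK$ of $\sigma$.

For a point of $\cY$, let $A \subset E$ be the saturation of the image of $G$, and put $B = E/A$, $s = \rk A$ and $b = \deg A$. Every quotient bundle of $A$ has slope at least $\mu(G)$. In particular,
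\[
	0 \le s \le \min(\rk G, r-1), \qquad b \ge s\mu(G).
\]

Let $\cQ_{s, b}$ be the derived stack of generically surjective maps from $G$ to a bundle $A$ of rank $s$ and degree $b$. For an open substack $\cQ \subset \cQ_{s, b}$, let $\cZ_{\cQ} \to \cQ$ be the smooth morphism whose fiber over $(G \to A)$ is the stack $\cM_{X}(r-s, L \otimes \det A^{*})^{\ge c}$ of bundles $B$. It maps to $\cY$ by setting $E = A \oplus B$. On $\cZ_{\cQ}$ we define
\begin{align*}
	N &:= \mathrm{cone}\big(\RHom(A, B) \to \RHom(G_{0}, B)\big),\\
	\Delta &:= \det \RHom(G, B) \otimes \det \RHom(A, B)^{-1},\\
	P_{\bi} &:= \Sym^{i_{1}}N \otimes \wedge^{i_{2}}\Ob_{B}[-i_{2}] \otimes \Sym^{i_{3}}\RHom(A, B \otimes \omega_{X}),
\end{align*}
where $\bi = (i_{1}, i_{2}, i_{3})$. The complex $P_{\bi}$ has $B$-weight $|\bi| = i_{1}+i_{2}+i_{3}$. On each geometric fiber of $\cZ_{\cQ} \to \cQ$ it has type $(|\bi|, 0)$.

\begin{proposition}\label{prop:strata}
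Let $T$ be a perfect complex on $\cY$.
\begin{enumerate}
\item The points of $\cY$ with $(G \to A) \in \cQ$ form a locally closed set. Write $\Gamma_{\cQ}(T)$ for the cohomology of $T$ with supports in it. Then $\RG(\cY, T)$ has a finite filtration with graded pieces $\Gamma_{\cQ_{s, b}}(T)$.
\item $\Gamma_{\cQ}(T)$ has a finite filtration with graded pieces
\begin{equation}\label{eqn:pieces}
	\RG(\cZ_{\cQ}, T \otimes \Delta \otimes P_{\bi})[\chi(A, B) - \chi(G, B)], \qquad \bi \in \mathbb{Z}_{\ge 0}^{3}.
\end{equation}
\end{enumerate}
If $T$ is equivariant for a torus of automorphisms of $G$, so are the filtrations.
\end{proposition}

\begin{proof}
Define $A$, $s$, $b$ on all of $\cV$, using $G_{0}$ in place of $G$. Only finitely many pairs $(s, b)$ occur, by boundedness. The locus $\rk A < s$ is closed. The locus where the image lies in some subsheaf of rank $s$ and degree greater than $b$ is also closed, because relative Quot schemes are proper. Hence
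\[
	\cV' := \{\rk A > s\} \cup \{\rk A = s,\ \deg A \le b\}
\]
is open. Ordering the pairs by decreasing $s$ and then by increasing $b$ proves (1).

Let $\cS \to \cV'$ be the proper morphism parametrizing subsheaves of $E$ of rank $s$ and degree $b$ which contain the image of $G_{0}$. Over $\cV'$, such a subsheaf must be $A$ itself. The map $\Hom(A, B) \to \Hom(G_{0}, B)$ is injective, so $\cS \to \cV'$ is unramified. It is therefore a closed immersion.

Remove from $\cV'$ the closed subset of $\cS$ where $\mu_{\min}(A) < c$, which does not meet $\cY$. Remove also the points of $\cS \cap \cY$ not lying over $\cQ$. An extension of bundles with $\mu_{\min} \ge c$ again has $\mu_{\min} \ge c$. So $\cS$ is now open in the smooth stack of extensions of such bundles $B$ by such bundles $A$, equipped with a map $G_{0} \to A$. Comparing the tangent complexes of $\cS$ and $\cV'$ shows that the normal bundle is $N$. By \eqref{eqn:pole}, the local cohomology of $\cK$ along $\cS$ is filtered by the $\cK$-modules
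\[
	\cK|_{\cS} \otimes \Sym^{i_{1}}N \otimes \det N[-\rk N].
\]

On $\cS$, the section $\sigma$ lies in the subbundle $\Ob_{A} \subset \Ob_{\cE}$. Let $\cK_{A}$ be its Koszul algebra as a section of $\Ob_{A}$. This is the structure sheaf of the stack of extensions of $B$ by $A$ over $\cZ_{\cQ}$. The subbundle $\Ob_{B}^{*} \subset \Ob_{\cE}^{*}$ generates a differential ideal of $\cK|_{\cS}$. Its powers give a filtration with graded pieces
\[
	\cK_{A} \otimes \wedge^{j}\Ob_{B}^{*}[j] \cong \cK_{A} \otimes \wedge^{i_{2}}\Ob_{B}[-i_{2}] \otimes \det \Ob_{B}^{*}[\rk \Ob_{B}],
\]
where $i_{2} = \rk \Ob_{B} - j$. Moreover,
\[
	\det N \otimes \det \Ob_{B}^{*} \cong \Delta, \qquad \rk \Ob_{B} - \rk N = \chi(A, B) - \chi(G, B).
\]
Tensoring with $T$ over $\cK$ and applying Lemma \ref{lem:extension} gives the pieces \eqref{eqn:pieces}. The $B$-weights of $T$ are bounded, so these pieces vanish for large $|\bi|$.
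\end{proof}

\begin{remark}\label{rmk:fibers}
A perfect complex on $\cZ_{\cQ}$ has no cohomology if it has none on every geometric fiber of $\cZ_{\cQ} \to \cQ$. Indeed, by base change, its direct image on $\cQ$ has zero derived fiber at every point, closed or not. Since $\cQ$ is noetherian with bounded structure sheaf, the direct image is zero. This is why we allow other ground fields.
\end{remark}

\section{Fourier--Mukai kernel and Bondal--Orlov criterion}\label{sec:kernel}

\subsection{Symmetric products and the moduli stack}\label{ssec:symmetric}

Let $q : X^{n} \to X_{n}$ be the quotient map, which is finite and flat. For a family $Q$ of perfect complexes on $X$, set
\[
	\cF_{n}(Q) := (q_{*}Q^{\boxtimes n})^{S_{n}}.
\]
It is a family of perfect complexes on $X_{n}$. We denote its fiber at $\bp \in X_{n}$ by $\cF_{\bp}(Q)$. For a Poincar\'e bundle, this is the kernel used in \cite{LN21, TT21, XY21, LM23b}.

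Let $\Psi_{n}$ be the functor from $\rD^{b}(X_{n})$ to perfect complexes on $\cM$ with kernel $\cF_{n}(\cE)$. Its values have type $(n, 0)$, and $\Psi_{n}(\cO_{\bp}) = \cF_{\bp}(\cE)$. For a line bundle $H$ on $X$, the sheaf $H^{(n)} := \cF_{n}(H)$ is a line bundle, and the K\"unneth formula gives $\Psi_{n}(H^{(n)*}) = \Sym^{n}V_{H}$.

A triangle $Q_{1} \to Q \to Q_{2}$ induces a filtration of $\cF_{n}(Q)$ with graded pieces
\begin{equation}\label{eqn:binomial}
	\mathrm{add}_{*}\big(\cF_{n-j}(Q_{1}) \boxtimes \cF_{j}(Q_{2})\big), \qquad \mathrm{add} : X_{n-j} \times X_{j} \to X_{n}.
\end{equation}
It splits if the triangle does. If $Q_{1} = \cE$ and $Q_{2}$ is constant, the fiber of \eqref{eqn:binomial} at $\bp$ lies in the image of $\Psi_{n-j}$.

Part (1) of the next proposition is well known, and part (2) for $r = 2$ is in \cite{XY21}. All three parts follow from Proposition \ref{prop:strata}.

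\begin{proposition}\label{prop:symmetric}
\begin{enumerate}
\item $\RG(\cM, \cO) \cong \CC$.
\item If $r \ge 2$, then $\Psi_{n}$ is fully faithful for all $n$.
\item Let $r \ge 2$, let $C$ have rank zero and negative degree, and let $P$ have type $(k, 0)$. Then $\RG(\cM, \Psi_{n}(K)^{*} \otimes \lambda_{C} \otimes P) = 0$ for all $K \in \rD^{b}(X_{n})$.
\end{enumerate}
\end{proposition}

\begin{proof}
For $r = 1$ we have $\cM = B\GG_{m}$, so let $r \ge 2$. The powers of an ample line bundle generate $\rD^{b}(X_{n})$ as a thick subcategory \cite[Theorem 4]{Orl09}. Hence so do the line bundles $H^{(n)*}$.

Apply Proposition \ref{prop:strata} with $G = H$ and $T = \pi^{*}(\lambda_{C} \otimes P)$, where $C$ is either zero or as in (3). By Lemma \ref{lem:stable}, for $c \ll 0$,
\begin{equation}\label{eqn:Yoneda}
	\RG(\cM, \Psi_{n}(H^{(n)*})^{*} \otimes \lambda_{C} \otimes P)
\end{equation}
is a direct summand of $\RG(\cY, T)$. It is all of $\RG(\cY, T)$ if $\lambda_{C} \otimes P$ has weight $n$.

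For $s = 0$, the pieces \eqref{eqn:pieces} are the cohomology of $\lambda_{C \oplus H} \otimes P \otimes P_{\bi}$ on $\cM^{\ge c}$. Weight zero determines $|\bi|$, independently of $c$. So these pieces vanish for $c \ll 0$, by Lemmas \ref{lem:stable} and \ref{lem:Hecke}.

For $s = 1$, we have $b \ge \deg H$, and the $B$-weights of $T \otimes \Delta \otimes P_{\bi}$ are at least
\[
	(r-1)(b - \deg H - \deg C) + |\bi|.
\]
This is positive if $\deg C < 0$, which proves (3).

If $C = 0$, only $b = \deg H$ and $\bi = 0$ remain. Then $A = H$, the stack $\cQ_{1, b}$ is a point, and $\Delta$ is trivial. Take $P = \Psi_{n}(K')$. Its part of $B$-weight zero at $H \oplus B$ is constant, so \eqref{eqn:Yoneda} is isomorphic to
\[
	\RG(X_{n}, K' \otimes H^{(n)}) \otimes \RG(\cM_{X}(r-1, L \otimes H^{*}), \cO).
\]
For $n = 0$, this proves (1) by induction on $r$. It follows that the source and target of
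\[
	\Psi_{n} : \Hom(H^{(n)*}, K') \longrightarrow \Hom(\Psi_{n}(H^{(n)*}), \Psi_{n}(K'))
\]
have the same finite dimension, for every $K' \in \rD^{b}(X_{n})$. This map is injective. Indeed, the part of $B$-weight zero of $\Psi_{n}(f)$ at $H \oplus B$ is the map $\RG(X_{n}, \cO) \to \RG(X_{n}, K' \otimes H^{(n)})$ which sends $1$ to $f$. This proves (2).
\end{proof}

\subsection{Fourier--Mukai kernel}

From now on, $(r, d) = 1$. Let $a \ge 1$ and $(a, e) = 1$, and put $\rM = \rM_{X}(r, L)$ and $\rU = \rU_{X}(a, e)$. Assume that
\[
	t := \frac{e}{a} - \frac{d}{r} > 0.
\]
Choose Poincar\'e bundles $F$ for $\rU$ and $E$ for $\rM$. By stability, $\RHom(F, E) = W[-1]$ for a vector bundle $W$ on $\rU \times \rM$ of rank
\[
	w := -\chi(F, E) = ar(\gamma + t).
\]
Let $\pi : \Spec \Sym (W^{*}[1]) \to \rU \times \rM$ be the derived scheme of maps $F \to E$, and let $Q$ be the cone of the universal map. Let $\GG_{m}$ act with weight one on $F$ and trivially on $E$, so that $W^{*}$ has weight one.

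\begin{definition}
For an integer $m$, let $\cG \in \rD^{b}(X_{n} \times \rU \times \rM)$ be the part of weight $m$ of $\pi_{*}(\cF_{n}(Q)^{*})$. Let $\Phi_{\cG} : \rD^{b}(X_{n} \times \rU) \to \rD^{b}(\rM)$ be the associated Fourier--Mukai transform, and put $\cG_{y} := \Phi_{\cG}(\cO_{y})$.
\end{definition}

For $n = 0$ we simply have $\cG = \wedge^{m}W^{*}[m]$.

\subsection{Bondal--Orlov criterion}

\begin{theorem}[\protect{\cite[Theorem 1.1]{BO95}}]\label{thm:BO}
Let $\Phi : \rD^{b}(Y) \to \rD^{b}(Y')$ be a Fourier--Mukai transform between smooth projective varieties. It is fully faithful if and only if, for all closed points $y, y' \in Y$, we have $\Hom(\Phi\cO_{y}, \Phi\cO_{y}) = \CC$, and $\Ext^{i}(\Phi\cO_{y'}, \Phi\cO_{y}) = 0$ unless $y = y'$ and $0 \le i \le \dim Y$.
\end{theorem}

The next three sections verify this criterion under the following hypotheses.

\begin{theorem}\label{thm:numerical}
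Suppose that $r \ge a + 2$ and $t > 0$, and that the following hold.
\begin{enumerate}
\item[(N1)] $a^{2}\gamma + n < m < w - a^{2}\gamma$.
\item[(N2)] $n < (r - 2a)\gamma + rt$.
\item[(N3)] For all integers $0 < s < r$ and $b$ with $\delta := rb - sd > 0$,
\[
	n + \min(m, h, w - h) < s(r-s)\gamma + \delta, \quad \text{where } h := as(\gamma + t) - \frac{a\delta}{r}.
\]
\end{enumerate}
Then $\Phi_{\cG}$ is fully faithful.
\end{theorem}

\section{Quantization}\label{sec:quantization}

Fix points $y = (\bp, F)$ and $y' = (\bp', F')$ of $X_{n} \times \rU$. We use the stack $\pi : \cY \to \cM^{\ge c}$ of Section \ref{ssec:hom} with $G = F \oplus F'$ and $c \le d/r$. Let $Q$ and $Q'$ be the cones of the universal maps $\phi : F \to \cE$ and $\phi' : F' \to \cE$. Set
\[
	T := \cF_{\bp}(Q)^{*} \otimes \cF_{\bp'}(Q') \otimes \pi^{*}\lambda_{F'}^{-1}.
\]
The torus $\GG_{m}^{2}$ acts by scaling $F$ and $F'$, and we speak of $F$-weights and $F'$-weights. \emph{We let it act trivially on the line bundle $\lambda_{F'}^{-1}$ in the definition of $T$.}

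Scaling $F$, $F'$ and $E$ simultaneously fixes $\phi$ and $\phi'$, and has weight $w$ on $T$. So on $\RG(\cY, T)$, and on the cohomology of $T$ with invariant supports, the $F$-weight and the $F'$-weight add up to $w$. A subscript $m$ will denote the part of $F$-weight $m$, which is thus also the part of $F'$-weight $w - m$.

\begin{proposition}\label{prop:quantization}
If \emph{(N3)} holds, then $\RHom_{\rM}(\cG_{y'}, \cG_{y}) \cong \RG(\cY, T)_{m}[-w]$.
\end{proposition}

\begin{proof}
Let $\cT$ be the part of $\pi_{*}T$ of $F$-weight $m$ and $F'$-weight $w - m$. Apply \eqref{eqn:binomial} to the triangles $\cE \to Q \to F[1]$ and $\cE \to Q' \to F'[1]$. We find that $\cT$ has a finite filtration with graded pieces
\begin{equation}\label{eqn:T}
	\big(\Sym^{m+j}V_{F}^{*} \otimes P_{j}^{*}\big) \otimes \big(\Sym^{w-m-j'}V_{F'}^{*} \otimes P'_{j'} \otimes \lambda_{F'}^{-1}\big).
\end{equation}
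Here $0 \le j, j' \le n$, and $P_{j}$ and $P'_{j'}$ have types $(n-j, 0)$ and $(n-j', 0)$. So $\cT$ is perfect of weight zero.

The exterior algebra $\Sym(W^{*}[1])$ is a Frobenius algebra: its dual is the free module on $\det W[-w]$. For the bundle $F'$, we have $\det W = \lambda_{F'}^{-1}$, with natural $F'$-weight $-w$. Hence $\cG_{y'}^{*}$ is the part of $F'$-weight $w - m$ of the direct image of $\cF_{\bp'}(Q')$, tensored with $\lambda_{F'}^{-1}[-w]$. Consequently, on the stable locus $\rM \times B\GG_{m}$, the complex $\cT[-w]$ is the pull-back of $\cG_{y} \otimes \cG_{y'}^{*}$.

It remains to apply Lemma \ref{lem:quantization} to $\cT$ on each unstable stratum. Let $A$ be the step of the Harder--Narasimhan filtration consisting of all slopes greater than $d/r$, and let $s$ and $b$ be its rank and degree. In the notation of (N3),
\[
	-\chi(A, B) = s(r-s)\gamma + \delta, \quad -\chi(F, A) = h, \quad -\chi(F, B) = w - h.
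\]
Since $\mu_{\max}(B) \le d/r < e/a$, we have $\Hom(F, B) = 0$. Hence $\Sym^{k}\RHom(F, B)^{*} = 0$ for $k > w - h$. So the $A$-weights of $\Sym^{k}V_{F}^{*}$ at $A \oplus B$ are at most $\min(0, w - h - k)$, and the same holds for $F'$.

The first factor of \eqref{eqn:T} therefore has $A$-weights at most $\min(0, w-h-m)$. The second has $A$-weights at most
\[
	\min(0, m + j' - h) + (n - j') + h \le n + \min(m, h).
\]
The sum of these two bounds is at most $n + \min(m, h, w-h)$, which is less than $-\chi(A, B)$ by (N3).
\end{proof}

\section{Cohomological triviality}\label{sec:trivial}

We now show that only one stratum of $\cY$ contributes to $\RG(\cY, T)$.

\begin{proposition}\label{prop:trivial}
Suppose that $r \ge a + 2$ and that \emph{(N2)} holds. For $c \ll 0$, we have $\Gamma_{\cQ_{s, b}}(T) = 0$ for all $(s, b) \ne (a, e)$.
\end{proposition}

\begin{proof}
By Proposition \ref{prop:strata} and Remark \ref{rmk:fibers}, we may fix a geometric point $(G \to A)$ of $\cQ_{s, b}$. We must show that $T \otimes \Delta \otimes P_{\bi}$ has no cohomology on the stack $\cM_{X}(r-s, L \otimes \det A^{*})^{\ge c}$ of bundles $B$.

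On this stack, $Q$ and $Q'$ are direct sums of $B$ and a constant complex. The factor $\det \RHom(F', B)$ of $\Delta$ cancels the line bundle in $T$. So, by \eqref{eqn:binomial}, our complex is a finite direct sum of terms
\begin{equation}\label{eqn:terms}
	\Psi_{l}(K)^{*} \otimes \lambda_{C} \otimes P, \qquad C := F \oplus A[1],
\end{equation}
where $0 \le l \le n$ and $P$ has some type $(k, 0)$. Put $\beta := b - se/a \ge 0$. By Riemann--Roch, the weight of $\lambda_{C}$ is
\[
	\nu := \chi(F, B) - \chi(A, B) = (s-a)\big((r-s)\gamma + rt\big) + (r-a)\beta.
\]
The term \eqref{eqn:terms} has weight $\nu + k - l$, so we may assume that $\nu + k = l \le n$.

If $s > a$, then $s \le 2a$ gives $\nu \ge (r-2a)\gamma + rt > n$. So this case does not occur.

For $s \le a$, the condition $\nu + k = l \le n$ leaves finitely many tuples $(s, b, k, l)$, and this finite set does not depend on $c$. We have $\rk C = a - s < r - s$. So by Lemma \ref{lem:stable}, for $c \ll 0$ we may compute all the remaining terms on the whole stack $\cM_{X}(r-s, L \otimes \det A^{*})$. If $s < a$, their cohomology vanishes by Lemma \ref{lem:Hecke}. If $s = a$ and $b > e$, then $C$ has rank zero and negative degree. Since $r - a \ge 2$, the cohomology vanishes by Proposition \ref{prop:symmetric}(3).
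\end{proof}

\section{Simplicity and cohomological boundedness}\label{sec:simple}

It remains to compute the contribution of $\cQ_{a, e}$. Put $u := a^{2}\gamma + 1 = \dim \rU$.

\begin{proposition}\label{prop:mainstratum}
Suppose that $r \ge a+2$, that \emph{(N1)} holds, and that $c \ll 0$. If $F \not\cong F'$, then $\Gamma_{\cQ_{a, e}}(T)_{m} = 0$. If $F = F'$, then
\begin{equation}\label{eqn:answer}
	\Gamma_{\cQ_{a, e}}(T)_{m}[-w] \cong \bigoplus_{i=0}^{u}\wedge^{i}\Ext^{1}(F, F)^{*}[i-u] \otimes \RHom_{X_{n}}(\cO_{\bp}, \cO_{\bp'}).
\end{equation}
\end{proposition}

\begin{proof}
At a point of $\cQ_{a, e}$ we have $\mu_{\min}(A) \ge e/a = \mu(A)$. So $A$ is semistable, hence stable. Each of the maps $\phi : F \to A$ and $\phi' : F' \to A$ is then zero or an isomorphism, and they are not both zero. Thus $\cQ_{a, e}$ is covered by the open substacks $\cQ_{1}$, where $\phi$ is an isomorphism, and $\cQ_{2}$, where $\phi'$ is an isomorphism.

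On $\cQ_{a, e}$, the line bundle $\Delta \otimes \lambda_{F'}^{-1}$ has $B$-weight zero, and
\[
	-\chi(F, B) = -\chi(F', B) = w - a^{2}\gamma.
\]

\emph{The chart $\cQ_{2}$.} Identify $A$ with $F'$ by $\phi'$. Then
\[
	\cZ_{\cQ_{2}} = \Spec \Sym \RHom(F, F')^{*} \times \cM_{X}(r-a, L \otimes \det F'^{*})^{\ge c}.
\]
The generators of the symmetric algebra have $F$-weight one. So a lower bound for the $F$-weights of an equivariant perfect complex along $\phi = 0$ is also a lower bound for the $F$-weights of its cohomology.

Along $\phi = 0$, we have $Q' = B$ and $Q = B \oplus F' \oplus F[1]$. The complex $\cF_{\bp'}(Q')$ has $B$-weight $n$, while $\cF_{\bp}(Q)^{*}$ has $B$-weights at least $-n$. So the part of $T \otimes \Delta \otimes P_{\bi}$ of $B$-weight zero vanishes unless $\bi = 0$, and it involves only the summand $\cF_{\bp}(B)^{*}$ of $\cF_{\bp}(Q)^{*}$. Its $F$-weight is that of $\Delta$, namely $w - a^{2}\gamma$. This exceeds $m$ by (N1). Hence $\Gamma_{\cQ_{2}}(T)_{m} = 0$.

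\emph{The chart $\cQ_{1}$.} Identify $A$ with $F$ by $\phi$, and argue in the same way with $F'$-weights along $\phi' = 0$. Now $Q = B$ and $Q' = B \oplus F \oplus F'[1]$. So $B$-weight zero forces $|\bi| \le n$. The $F'$-weights of $T$ are nonnegative, those of $P_{\bi}$ are at least $-|\bi|$, and that of $\Delta$ is $w - a^{2}\gamma$. The total is at least $w - a^{2}\gamma - n$, which exceeds $w - m$ by (N1). Hence $\Gamma_{\cQ_{1}}(T)_{m} = 0$.

\emph{The intersection $\cQ_{12} = \cQ_{1} \cap \cQ_{2}$.} By Mayer--Vietoris,
\[
	\Gamma_{\cQ_{a, e}}(T)_{m} \cong \Gamma_{\cQ_{12}}(T)_{m}[-1].
\]
If $F \not\cong F'$, then $\cQ_{12}$ is empty. Suppose that $F = F'$, and use the description of $\cQ_{2}$ above. Then $\cQ_{12}$ is the derived affine scheme with algebra
\[
	\CC[z, z^{-1}] \otimes \Sym(\Ext^{1}(F, F)^{*}[1]),
\]
where $z$ has $F$-weight one. Every weight space of this algebra is isomorphic to $\bigoplus_{i=0}^{u}\wedge^{i}\Ext^{1}(F, F)^{*}[i]$.

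On $\cZ_{\cQ_{12}}$ we have $Q = Q' = B$. So, up to a character of the torus,
\[
	T \otimes \Delta \cong \cF_{\bp}(B)^{*} \otimes \cF_{\bp'}(B).
\]
This has $B$-weight zero. Thus only the piece $\bi = 0$ of \eqref{eqn:pieces} is nonzero, and it carries the shift $[w - a^{2}\gamma]$. By Lemma \ref{lem:stable} and Proposition \ref{prop:symmetric}(2), the cohomology of $\cF_{\bp}(B)^{*} \otimes \cF_{\bp'}(B)$ on the stack of bundles $B$ is $\RHom_{X_{n}}(\cO_{\bp}, \cO_{\bp'})$. The total shift is $(w - a^{2}\gamma) - 1 - w = -u$, which gives \eqref{eqn:answer}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:numerical}]
Take $c \ll 0$. Propositions \ref{prop:quantization}, \ref{prop:strata}(1) and \ref{prop:trivial} give
\[
	\RHom_{\rM}(\cG_{y'}, \cG_{y}) \cong \Gamma_{\cQ_{a, e}}(T)_{m}[-w].
\]
By Proposition \ref{prop:mainstratum}, this vanishes for $y \ne y'$. For $y = y'$, it lies in degrees $0, \dots, u + n$, and is one-dimensional in degree zero. Since $u + n = \dim (X_{n} \times \rU)$, Theorem \ref{thm:BO} applies.
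\end{proof}

\section{The range of ranks and Fano visitors}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:main}}

Suppose first that $a = 0$, so that $n \le (r-1)\gamma$. On an unstable stratum, the $A$-weights of $\cF_{\bp}(\cE)^{*} \otimes \cF_{\bp'}(\cE)$ are at most $n$, which is less than $-\chi(A, B) = s(r-s)\gamma + \delta$. By Lemmas \ref{lem:quantization} and \ref{lem:stable} and Proposition \ref{prop:symmetric}(2), the cohomology of this bundle on $\rM$ is $\RHom(\cO_{\bp}, \cO_{\bp'})$. So Theorem \ref{thm:BO} applies to the kernel $\cF_{n}(E)$.

Now let $a \ge 1$. Dualizing, and tensoring with a line bundle, give isomorphisms between moduli spaces. So we may assume that $e/a$ and $d/r$ lie in $[0, 1/2]$. They are distinct, being reduced fractions with different denominators. After dualizing both if necessary, we have
\begin{equation}\label{eqn:normalize}
	0 < t \le 1/2.
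\end{equation}
Put $\rho := 1 + t/\gamma$. Then $1 < \rho \le (2g-1)/(2g-2) \le 3/2$, and hence $2 < \rho + \rho^{-1} \le \kappa$. Theorem \ref{thm:main} now follows from the next lemma.

\begin{lemma}\label{lem:range}
Let $k = \lceil n/\gamma \rceil$, and suppose that $r > (\rho + \rho^{-1})a + k$. Then the hypotheses of Theorem \ref{thm:numerical} hold with $m = a^{2}\gamma + n + 1$.
\end{lemma}

\begin{proof}
We have $r \ge 2a + k + 1$. This gives $r \ge a+2$ and (N2). It also gives (N1), because
\[
	w - a^{2}\gamma - m = a(r-2a)\gamma + art - n - 1 \ge \gamma - 1 + art > 0.
\]
For (N3), put $s' = \min(s, r-s)$. Then $\min(h, w-h) \le as'\rho\gamma + a\delta/r$, and $a\delta/r < \delta$. So it suffices to prove that
\begin{equation}\label{eqn:suffices}
	n + \min(m, as'\rho\gamma) \le s'(r-s')\gamma \qquad \text{for } 1 \le s' \le r/2.
\end{equation}

Suppose that $s' \le a/\rho$ or $s' = 1$. In both cases $r - k - s' \ge \rho a$; in the second, this is because $r - k - 1 \ge 2a$. Hence $s'(r-s')\gamma \ge as'\rho\gamma + k\gamma$, which gives \eqref{eqn:suffices}.

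Otherwise, $x := \max(2, a/\rho)$ satisfies $x \le s' \le r/2$. We claim that $x(r-k-x) > a^{2}$. If $x = a/\rho$, this is our hypothesis. If not, then $x = 2$ and $a < 2\rho \le 3$, so $x(r-k-x) \ge 4a - 2 > a^{2}$. It follows that
\[
	s'(r-s') \ge x(r-x) > a^{2} + 2k.
\]
The two outer terms are integers. So $s'(r-s')\gamma \ge a^{2}\gamma + 2n + 1 = m + n$, which gives \eqref{eqn:suffices}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:sharp}}

For (1), take $n = 0$ and $m = a^{2}\gamma + 1$, and normalize as in \eqref{eqn:normalize}. If $d = e = 1$, we take $t = 1/a - 1/r$. Under either hypothesis we have $at \le \gamma$, that is, $a(\rho - 1) \le 1$. Hence
\[
	(\rho + \rho^{-1})a = 2a + \frac{a(\rho-1)^{2}}{\rho} < 2a + 1,
\]
and Lemma \ref{lem:range} covers all $r > 2a$.

Let $r = 2a$, so that $r \ge a+2$. Condition (N2) is clear. Since $art = a(2e - d) \ge 2$, we have $w - a^{2}\gamma = a^{2}\gamma + art > m$, which is (N1). If $s = a$, then $\delta = a(2b - d) \ge 2$, so $m < a^{2}\gamma + \delta$. If $s \ne a$, then $s' = \min(s, r-s)$ satisfies
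\[
	(r - s')\gamma \ge (a+1)\gamma \ge a(\gamma + t),
\]
so $\min(h, w-h) < s'(r-s')\gamma + \delta$. Thus (N3) holds, and Theorem \ref{thm:numerical} proves (1).

The embeddings in (2) and (3) exist by Theorem \ref{thm:main} and by (1), respectively. For the converses, let $\ell(V)$ be the largest value of $p - q$ such that $\rH^{p, q}(V) \ne 0$. Hochschild homology is additive in semiorthogonal decompositions \cite{Kuz09}. So an embedding $\rD^{b}(V) \to \rD^{b}(V')$ forces $\ell(V) \le \ell(V')$.

By \cite[Theorems 1.2 and 1.3]{GL20}, the motivic Poincar\'e polynomial of $\rM_{X}(2, L)$ is a sum of Tate twists of those of the varieties $X_{k}$ with $k \le g-1$. That of $\rM_{X}(3, L)$ is a sum of Tate twists of those of $X_{k_{1}} \times X_{k_{2}}$ with $k_{1} + k_{2} \le 2g-2$. Hence
\[
	\ell(\rM_{X}(2, L)) \le g-1, \qquad \ell(\rM_{X}(3, L)) \le 2g-2.
\]
On the other hand, $\ell(\Jac(X)) = g$. Moreover, $\rD^{b}(X_{g-1} \times \Jac(X))$ embeds into $\rD^{b}(\rU_{X}(2, e))$ by \cite[Section 5]{Kru26}, so $\ell(\rU_{X}(2, e)) \ge 2g-1$. This proves (2) and (3). \qed

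\subsection{Fano visitors}

\begin{proof}[Proof of Corollary \ref{cor:Fano}]
Apply Theorem \ref{thm:main} with $n = 0$, $d = 1$ and $r = \lfloor \kappa a \rfloor + 1$. Since $\kappa < 3$, we have $r \le 3a$. Therefore
\[
	\Fdim \rU_{X}(a, e) \le (r^{2}-1)\gamma < 9(a^{2}\gamma + 1) = 9\dim \rU_{X}(a, e). \qedhere
\]
\end{proof}

\begin{thebibliography}{KKLL17}

\bibitem[BM19]{BM19}
P. Belmans and S. Mukhopadhyay, Admissible subcategories in derived categories of moduli of vector bundles on curves. {\em Adv. Math.} 351 (2019), 653--675.

\bibitem[BO95]{BO95}
A. Bondal and D. Orlov, Semiorthogonal decomposition for algebraic varieties. arXiv:alg-geom/9506012.

\bibitem[DG13]{DG13}
V. Drinfeld and D. Gaitsgory, On some finiteness questions for algebraic stacks. {\em Geom. Funct. Anal.} 23 (2013), 149--294.

\bibitem[FK18]{FK18}
A. Fonarev and A. Kuznetsov, Derived categories of curves as components of Fano manifolds. {\em J. London Math. Soc.} (2) 97 (2018), 24--46.

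\bibitem[GL20]{GL20}
T. G\'omez and K.-S. Lee, Motivic decompositions of moduli spaces of vector bundles on curves. arXiv:2007.06067.

\bibitem[HL15]{HL15}
D. Halpern-Leistner, The derived category of a GIT quotient. {\em J. Amer. Math. Soc.} 28 (2015), 871--912.

\bibitem[KKLL17]{KKLL17}
Y.-H. Kiem, I.-K. Kim, H. Lee and K.-S. Lee, All complete intersection varieties are Fano visitors. {\em Adv. Math.} 311 (2017), 649--661.

\bibitem[Kru26]{Kru26}
A. Krug, Embeddings of derived categories of moduli spaces into symmetric powers. arXiv:2610.10708.

\bibitem[Kuz09]{Kuz09}
A. Kuznetsov, Hochschild homology and semiorthogonal decompositions. arXiv:0904.4330.

\bibitem[LM23a]{LM23a}
K.-S. Lee and H.-B. Moon, Derived category and ACM bundles of moduli space of vector bundles on a curve. {\em Forum Math. Sigma} 11 (2023), e81.

\bibitem[LM23b]{LM23b}
K.-S. Lee and H.-B. Moon, Derived categories of symmetric products and moduli spaces of vector bundles on a curve. arXiv:2309.15412.

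\bibitem[LN21]{LN21}
K.-S. Lee and M. S. Narasimhan, Symmetric products and moduli spaces of vector bundles of curves. arXiv:2106.04872.

\bibitem[Nar17]{Nar17}
M. S. Narasimhan, Derived categories of moduli spaces of vector bundles on curves. {\em J. Geom. Phys.} 122 (2017), 53--58.

\bibitem[Ola21]{Ola21}
N. Olander, Fully faithful functors and dimension. arXiv:2110.09256.

\bibitem[Orl09]{Orl09}
D. Orlov, Remarks on generators and dimensions of triangulated categories. {\em Mosc. Math. J.} 9 (2009), 153--159.

\bibitem[Ram73]{Ram73}
S. Ramanan, The moduli spaces of vector bundles over an algebraic curve. {\em Math. Ann.} 200 (1973), 69--84.

\bibitem[Tel98]{Tel98}
C. Teleman, Borel--Weil--Bott theory on the moduli stack of $G$-bundles over a curve. {\em Invent. Math.} 134 (1998), 1--57.

\bibitem[Tel00]{Tel00}
C. Teleman, The quantization conjecture revisited. {\em Ann. of Math.} (2) 152 (2000), 1--43.

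\bibitem[TW09]{TW09}
C. Teleman and C. Woodward, The index formula for the moduli of $G$-bundles on a curve. {\em Ann. of Math.} (2) 170 (2009), 495--527.

\bibitem[Tev23]{Tev23}
J. Tevelev, Braid and phantom. arXiv:2304.01825.

\bibitem[TT21]{TT21}
J. Tevelev and S. Torres, The BGMN conjecture via stable pairs. arXiv:2108.11951.

\bibitem[Xu23]{Xu23}
K. Xu, Moduli of vector bundles on curve and semiorthogonal decomposition. Lecture at Tsinghua University, June 14, 2023.

\bibitem[XY21]{XY21}
K. Xu and S.-T. Yau, Semiorthogonal decomposition of $\mathrm{D}^{b}(\mathrm{Bun}_{2}^{L})$. arXiv:2108.13353.

\end{thebibliography}

\end{document}
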